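\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\title[Three involutions generating Chevalley groups over $\ZZ$]{On Chevalley groups over the integers generated by three involutions, two of which commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give three involutions, two of which commute, that generate the adjoint Chevalley group over $\ZZ$ of type $B_l$ or $C_l$ ($l\geq 3$), $D_l$ ($l\geq 4$) or $F_4$. With earlier work of Nuzhin and Timofeenko, this answers Problem~15.67 of the Kourovka Notebook: such involutions exist for every type other than $A_1$, $A_2$, $A_3$ and $B_2$.
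\end{abstract}

\maketitle

\section{Introduction}

A group is called \emph{$(2\times2,2)$-generated} if it is generated by three involutions, two of which commute. The automorphism groups of regular maps and of abstract regular polyhedra have this property. Mazurov asked which finite simple groups have it. The groups of Lie type were dealt with by Nuzhin~\cite{N90,N97} and the sporadic groups by Mazurov~\cite{Maz}; see~\cite{LV} for the corrected list of exceptions.

Nuzhin then asked the same question over the integers. For an irreducible root system $\Phi$, let $G(\Phi)$ be the adjoint Chevalley group of type $\Phi$ over $\ZZ$, that is, the group generated by the root elements $x_\gamma(1)$, $\gamma\in\Phi$. Thus $G(A_l)=\PSL(l+1,\ZZ)$ and $G(C_l)=\PSp(2l,\ZZ)$. Problem~15.67 of the Kourovka Notebook~\cite{Kou} asks which of these groups are $(2\times2,2)$-generated. A positive answer for $\Phi$ gives one triple that generates modulo every prime at once.

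Tamburini and Zucca~\cite{TZ} treated matrix groups of large rank over finitely generated commutative rings, among them $\SL(n,\ZZ)$ for $n\geq14$. Nuzhin~\cite{N08} showed that $\PSL(n,\ZZ)$ is $(2\times2,2)$-generated if and only if $n\geq5$. Timofeenko~\cite{T15,T17} obtained a positive answer for $G_2$, $E_6$, $E_7$ and $E_8$. To our knowledge, the problem has remained open for the types
\[ B_l,\quad C_l,\quad D_l,\quad F_4, \]
apart from the classical groups of large rank. We settle these types in every rank.

\begin{theorem}\label{orth}
The groups $G(B_l)$ with $l\geq3$ and $G(D_l)$ with $l\geq4$ are $(2\times2,2)$-generated.
\end{theorem}

For the symplectic groups, a single construction covers all the ranks.

\begin{theorem}\label{symp}
The group $\PSp(2l,\ZZ)$ is $(2\times2,2)$-generated for every $l\geq3$.
\end{theorem}

We also deal with the remaining exceptional type.

\begin{theorem}\label{f4}
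The group $G(F_4)$ is $(2\times2,2)$-generated.
\end{theorem}

Combined with~\cite{N08,T15,T17}, these theorems give the full answer.

\begin{theorem}\label{all}
The group $G(\Phi)$ is $(2\times2,2)$-generated if and only if $\Phi$ is not of type $A_1$, $A_2$, $A_3$ or $B_2$.
\end{theorem}

Our strategy comes from the work of Leemans and Vandenschrick~\cite{LV} on chiral polytopes for $\PSL(3,q)$. They read off the group generated by a few involutions from the incidences between their centres and axes. They place their generators so that some of them fix a configuration of points and produce the whole unipotent radical of its stabiliser. A duality gives a second such stabiliser, and generation follows. We replace the projective plane by a lattice. In the classical types, we choose the eigenspaces of the involutions so as to obtain the unipotent radical of the stabiliser of one isotropic point, and we then move that point to an opposite one. For $F_4$ we reach the root elements from a subgroup $\SL(3,\ZZ)$.

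We use ideas from other sources too. Generators that are monomial up to a few root elements are in the spirit of~\cite{N90,N08,TZ}. Lemma~\ref{refl} is a variant of Ebeling's theorem on vanishing lattices~\cite{Eb}. Lattices of the form $\ZZ[x]/(f)$ are studied in~\cite{GM}. The use of a long run of zeros in their Gram matrix to produce unipotent elements goes back to Singh and Venkataramana~\cite{SV}.

Section~\ref{prelim} fixes the notation and contains the generation lemmas. Theorem~\ref{orth} is proved in Section~\ref{slarge} for $l\geq5$ and in Section~\ref{ssmall} for $l\leq4$. Sections~\ref{ssymp} and~\ref{sf4} contain the proofs of Theorems~\ref{symp} and~\ref{f4}. Section~\ref{conclusion} deduces Theorem~\ref{all} and lists some questions.

\section{Preliminaries}\label{prelim}

We refer to~\cite{St} for Chevalley groups. We put $n_\gamma=x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$ and $h_\gamma=n_\gamma^2$. The roots of the classical types are written as usual in terms of $\ve_1,\ldots,\ve_l$. The root groups whose roots involve $\ve_1$, respectively $-\ve_1$, generate the unipotent radicals of the stabilisers of two opposite isotropic points.

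\begin{lemma}\label{opp}
Let $\Gamma$ be a subgroup of a Chevalley group of type $B_l$, $C_l$ or $D_l$, $l\geq3$, over $\ZZ$ or $\FF_p$. If $\Gamma$ contains $x_\gamma(N)$ for all roots $\gamma$ involving $\pm\ve_1$, then it contains $x_\gamma(N^3)$ for all roots $\gamma$.
\end{lemma}
\begin{proof}
Let $\lambda,\mu\in\{\pm\ve_2,\ldots,\pm\ve_l\}$ with $\lambda\neq\pm\mu$. It suffices to use the relations
\begin{align*}
[x_{\ve_1+\lambda}(N),x_{\mu-\ve_1}(N)]&=x_{\lambda+\mu}(\pm N^2),\\
[x_{\ve_1}(N),x_{\lambda-\ve_1}(N)]&=x_{\lambda}(\pm N^2)\,x_{\ve_1+\lambda}(\pm N^3)&&\text{in type }B_l,\\
[x_{\ve_1+\lambda}(N),x_{-2\ve_1}(N)]&=x_{\lambda-\ve_1}(\pm N^2)\,x_{2\lambda}(\pm N^3)&&\text{in type }C_l.\qedhere
\end{align*}
\end{proof}

We call an element of $\SL(2,\ZZ)$ \emph{small} if it has order $3$ and entries in $\{0,\pm1\}$. The small elements are
\[ s=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\quad s'=\begin{pmatrix}0&1\\-1&-1\end{pmatrix} \]
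and their inverses. They are permuted by the signed permutation matrices. Conjugation by $\mathrm{diag}(1,-1)$ or by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ exchanges $\langle s\rangle$ and $\langle s'\rangle$.

\begin{lemma}\label{sl3}
The group $\SL(3,\ZZ)$ is generated by the small elements of any two of its three coordinate subgroups $\SL(2,\ZZ)$.
\end{lemma}
\begin{proof}
We may suppose that the group $G$ they generate contains $A=s\oplus1$ and $B=1\oplus s$. It is normalised by $D=\mathrm{diag}(1,-1,1)$. Write $[v\mid\phi]$ for the map $y\mapsto y+\phi(y)v$. Then $T=(AB)^2=[-1,0,1\mid1,-1,1]$ and
\begin{gather*}
ATA^{-1}=[0,-1,1\mid0,1,1],\qquad B^{-1}TB=[-1,1,0\mid1,1,0],\\
DTD=[-1,0,1\mid1,1,1],\qquad DA^{-1}TAD=[1,-1,1\mid-1,0,1].
\end{gather*}
We have $\ZZ^3=X\oplus\ZZ w$, where $X$ consists of the vectors with coordinate sum zero and $w=(1,-1,1)$. The first two of these elements fix $w$ and generate $\SL(X)$. The third fixes $X$ pointwise and adds a primitive vector of $X$ to $w$. The fourth has centre $w$, and its linear form is primitive on $X$. Conjugating the last two by $\SL(X)$, we obtain all the elementary matrices for a basis adapted to $X\oplus\ZZ w$.
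\end{proof}

We now describe the orthogonal groups. A lattice carries an integral quadratic form $Q$, with bilinear form $(u,v)=Q(u+v)-Q(u)-Q(v)$. A \emph{hyperbolic plane} has a basis $e,f$ of isotropic vectors with $(e,f)=1$. Let $L$ be an orthogonal sum of hyperbolic planes $H_i=\langle e_i,f_i\rangle$, $1\leq i\leq l$, in type $D_l$. In type $B_l$, add a further summand $\ZZ z$ with $Q(z)=1$.

If $Q(u)=\pm1$, we denote by $r_u$ the reflection $w\mapsto w-(w,u)u/Q(u)$. If $e$ is isotropic and $v\in e^\perp$, the \emph{Eichler transformation} $E(e,v)$ is
\[ w\mapsto w+(w,e)v-(w,v)e-Q(v)(w,e)e. \]
It is additive in $v$, we have $E(e,e)=1$, and $gE(e,v)g^{-1}=E(ge,gv)$ for every isometry $g$. The root elements $x_\gamma(\pm1)$ are the $E(e,v)^{\pm1}$, where $e$ and $v$ are basis vectors from different summands. They generate a group $\Omega(L)$, and $G(\Phi)$ is the quotient of $\Omega(L)$ by its centre.

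Let $\theta\colon\mathrm{O}(L)\to\{\pm1\}$ be the real spinor norm. Its value on an involution is the sign of the determinant of the form on the $(-1)$-eigenspace. We use two standard facts.
\begin{itemize}
\item The group $\Omega(L)$ consists of the isometries $g$ with $\det g=\theta(g)=1$ (see~\cite{GHS,St}).
\item An indefinite lattice of determinant $\pm1$ or $\pm2$ is determined by its signature $(m,n)$, and $m-n$ is congruent to $0$ or $\pm1$ modulo $8$ respectively~\cite[Chapter~15]{CS}.
\end{itemize}
In particular $\mathrm{O}(L)$ normalises $\Omega(L)$ and is transitive on the hyperbolic planes of $L$. Lemma~\ref{opp} therefore gives the following.

\begin{lemma}\label{two}
Let $l\geq3$ and let $e,f\in L$ be isotropic with $(e,f)=\pm1$. Then $\Omega(L)$ is generated by the $E(e,v)$ and $E(f,v)$ with $v\perp e,f$.
\end{lemma}

\section{Orthogonal groups of rank at least five}\label{slarge}

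In this section $l\geq5$. We let $Y$ be the orthogonal complement of $H_1\oplus\cdots\oplus H_4$ and $Y'$ be that of $H_1\oplus\cdots\oplus H_5$. We denote by $(i\,j)$ the isometry that exchanges $e_i$ with $e_j$ and $f_i$ with $f_j$. Suppose that $X$ is spanned by isotropic basis vectors from different planes. We then view $\GL(X)$ as a subgroup of $\mathrm{O}(L)$, acting contragrediently on the dual basis vectors and trivially on the other ones.

\begin{proof}[Proof of Theorem~\ref{orth} for $l\geq5$]
Let $a$ be the involution that fixes $Y$ pointwise and exchanges
\[ e_1\leftrightarrow f_1,\quad e_2\leftrightarrow f_2,\quad e_3\leftrightarrow-f_3,\quad e_4\leftrightarrow-f_4. \]
Its $(-1)$-eigenspace has signature $(2,2)$, so $a\in\Omega(L)$. Let $m$ be the largest odd integer with $m\leq l$. View $s$ as an element of $\SL(\langle e_2,e_3\rangle)$ and put $\tau=(2\,3)s$. This is an involution, as $\tau e_2=e_2$ and $\tau e_3=-e_2-e_3$. We define
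\[ b=(1\,2)(3\,4)\cdots(m-2\ \,m-1)\,b_0,\qquad c=c_1\,\tau\,(4\,5)(6\,7)\cdots(m-1\ \,m)\,c_0. \]
Here $c_1$ acts as $\pm1$ on $H_1$, and $b_0$, $c_0$ are as follows. Each of these three factors is trivial on the summands that are not mentioned.
\begin{itemize}
\item Type $D_l$, $l$ odd: $b_0=\pm1$ on $H_l$, and $c_0=1$.
\item Type $B_l$, $l$ odd: $b_0=-r_w$ on $H_l\oplus\ZZ z$, where $w=e_l+z$ or $w=e_l-2f_l+z$, and $c_0=1$.
\item $l$ even: $b_0=r_ur_{u'}$ for the orthogonal vectors $u=e_m+f_m+e_l$ and $u'=e_l\pm(f_l-e_m)$. We take $c_0=1$ in type $D_l$, and $c_0=-r_{e_l+z}$ on $H_l\oplus\ZZ z$ in type $B_l$.
\end{itemize}
The elements $b$ and $c$ are involutions of determinant $1$, and $b$ commutes with $a$. The two choices for $b_0$ have opposite spinor norms, and so do the two choices for $c_1$. We make the choices for which $b,c\in\Omega(L)$, and we put $\Gamma=\langle a,b,c\rangle$.

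We need two properties of the ends, both immediate from the definitions. First, $(v,bv')=\pm1$ for some $v,v'\in H_m$. In the three cases one takes $(v,v')=(e_m,f_m)$, $(f_m,f_m)$ and $(e_m,e_m)$ respectively. Secondly, $H_m+bH_m$ contains $H_l$. In type $B_l$ it contains $z$ if $l$ is odd, while $z\in H_l+cH_l$ if $l$ is even.

Consider the product $ac$. On $H_2\oplus H_3$ it acts as $js$, where $j\in\SL(\langle e_2,f_3\rangle)$ is given by $e_2\mapsto-f_3$, $f_3\mapsto e_2$. The element $j$ has order $4$ and commutes with $s$. On $H_4\oplus H_5$, the square of $ac$ exchanges $e_i$ with $-f_i$ for $i=4,5$. On $H_1$ and on $Y'$, this square is trivial. Hence $(ac)^4=s$ belongs to $\Gamma$.

The element $g=b(ac)^6b$ fixes $H_2$ pointwise and exchanges $e_3$ with $-f_3$, and $(ac)^9$ acts on $H_2\oplus H_3$ as $j$. So $g(ac)^9g$ acts on $H_2\oplus H_3$ as the element $e_2\mapsto e_3$, $e_3\mapsto-e_2$ of $\SL(\langle e_2,e_3\rangle)$. Conjugating $s$ by it, we find that $\Gamma$ contains all the small elements of $\SL(\langle e_2,e_3\rangle)$. Conjugating these by $b$ and then by $c$, we get those of $\SL(\langle e_1,e_4\rangle)$ and $\SL(\langle e_1,e_5\rangle)$. By Lemma~\ref{sl3}, $\Gamma$ contains $\SL(\langle e_1,e_4,e_5\rangle)$. Conjugation by $a$ adds the roots $\pm(\ve_1+\ve_5)$. So $\Gamma$ contains the root elements for all the roots $\pm\ve_i\pm\ve_k$ with $i,k\in\{1,4,5\}$. Conjugation by $b$ gives those for $\pm\ve_2\pm\ve_3$.

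We now turn to the stabiliser of the point $e_1$. For $i=1,2$, let
\[ M_i=\{v\in Y\mid E(e_i,v)\in\Gamma\}. \]
Then $H_5\subseteq M_1$, and $b$ exchanges $M_1$ and $M_2$. The sublattice $M_1\cap Y'$ is stable under $c$, because $ce_1=\pm e_1$. So is $M_2\cap Y'$, because $ac(js)^{-1}$ belongs to $\Gamma$, fixes $e_2$ and acts on $Y'$ as $c$. Applying $b$ and $c$ alternately, we see that each of $H_5,\ldots,H_m$ is contained in $M_1$ or in $M_2$.

By the first property of the ends, there are $v\in M_1$ and $v'\in M_2$ with $(v,v')=\pm1$. Since $E(e_1,v)$ fixes $e_2$ and maps $v'$ to $v'\mp e_1$, we have
\[ [E(e_1,v),E(e_2,v')]=E(e_1,e_2)^{\pm1}. \]
The reflections in the roots $\pm\ve_1\pm\ve_4$ and $\pm\ve_2\pm\ve_3$ move $\ve_1+\ve_2$ to all the remaining roots $\pm\ve_i\pm\ve_k$ with $i,k\leq4$. So $\Gamma$ contains the root elements for all these roots. In particular, it contains an element that fixes $Y$ pointwise and maps $e_1$ to $\pm e_2$. Hence $M_1=M_2$, and the second property of the ends shows that $M_1=Y$.

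Thus $\Gamma$ contains $E(e_1,v)$ for every $v\perp H_1$. As $ae_1=f_1$, Lemma~\ref{two} gives $\Gamma=\Omega(L)$.
\end{proof}

\section{Orthogonal groups of rank three and four}\label{ssmall}

For $B_3$, $B_4$ and $D_4$, there are too few planes for the previous construction, and we use reflections instead. In this section a \emph{root} of a lattice is a vector $\delta$ with $Q(\delta)=1$. Two roots are \emph{adjacent} if $(\delta,\delta')=\pm1$, and connectedness refers to this relation.

\begin{lemma}\label{refl}
Let $L$ be a lattice spanned by a connected set $\Delta_0$ of roots. Let $W$ be generated by the reflections in these roots and let $\Delta=W\Delta_0$. Suppose that
\begin{itemize}
\item $e=\delta_1\pm\delta_2$ is isotropic, with $\delta_1,\delta_2\in\Delta$,
\item $(e,\delta_0)=\pm1$ for some $\delta_0\in\Delta_0$, and
\item some connected subset of $\Delta\cap e^\perp$ containing $\delta_1$ spans a lattice in which there are vectors $e'$, $u$ with $Q(e')=0$ and $(e',u)=\pm1$.
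\end{itemize}
Then $L$ contains an orthogonal sum of two hyperbolic planes, and $W$ contains $E(e,v)$ for every $v\in e^\perp$.
\end{lemma}
\begin{proof}
Let $M=\{v\in e^\perp\mid E(e,v)\in W\}$. This sublattice contains $e$. It contains $\delta_1$ because $r_{\delta_1}r_{\delta_2}=E(e,-\delta_1)$. It is stable under $r_\delta$ for $\delta\in\Delta\cap e^\perp$. Hence
\begin{equation}\label{absorb}
\text{if }\delta\in\Delta\cap e^\perp\text{ and }(\delta,v)=\pm1\text{ for some }v\in M,\text{ then }\delta\in M.
\end{equation}
It follows that $M$ contains the hyperbolic plane $H=\langle e',u\rangle$. After adding multiples of $e$ to $e'$ and $u$, we may assume that $H\perp\delta_0$.

Put $f=r_{\delta_0}e$. Then $H_0=\langle e,f\rangle=\langle e,\delta_0\rangle$ is a hyperbolic plane orthogonal to $H$, and $W$ contains $E(e,v)$ and $E(f,v)$ for all $v\in H$. Identify $N=H_0\oplus H$ with the $2\times2$ integer matrices, in such a way that $Q$ is the determinant and $H$ consists of the diagonal matrices. The above transformations generate the group $W_0$ of left and right multiplications by $\SL(2,\ZZ)$.

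The lattice $K=M+\ZZ f$ contains the unimodular lattice $N$, so it is stable under $W_0$. Let $\delta\in\Delta_0$ be adjacent to a root $\delta'\in K$. By the Smith normal form, there is $g\in W_0$ with $g\delta\perp H_0$. Write $g\delta'=v+kf$ with $v\in M$. Then $(g\delta,v)=\pm1$, so $g\delta\in M$ by~\eqref{absorb}, and $\delta\in K$. As $\delta_0\in K$ and $\Delta_0$ is connected, we get $K=L$. Hence $M=e^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orth} for $l\leq4$]
Let $\phi=x^8-x^7+x^5-x^4+x^3-x+1$ be the fifteenth cyclotomic polynomial. Consider the following data.
\[
\begin{array}{|c|c|l|}
\hline
\text{type}&f&g_0,\ g_1,\ \ldots\\
\hline
B_3&(x-1)(x^2+x+1)^3&2,\ -1,\ -1,\ 3,\ -2,\ -2,\ 6\\
B_4&(x-1)\phi&2,\ 1,\ -1,\ -2,\ -1,\ 2,\ 6,\ 9,\ 9\\
D_4&\phi&2,\ 0,\ -2,\ 0,\ 1,\ -1,\ -1,\ 2\\
\hline
\end{array}
\]
With $g_{-j}=g_j$, these numbers satisfy the linear recurrence with characteristic polynomial $f$. They therefore extend to an even sequence $(g_j)_{j\in\ZZ}$, which has period $15$ in the last two cases. Let $L=\ZZ[x]/(f)$, put $v_j=x^j$, and define $(v_i,v_j)=g_{i-j}$. The $v_j$ form a connected set $\Delta_0$ of roots spanning $L$.

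The hypotheses of Lemma~\ref{refl} hold with the following choices. In the first two cases, $\delta_1=v_0$ and $\delta_2=r_{v_1}v_{-1}=v_{-1}+v_1$. In the third case, $\delta_1=v_1$ and $\delta_2=v_{-1}$, and we write $\delta=r_{v_3}v_{-6}=v_3+v_{-6}$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
&e&\delta_0&\text{connected subset}&e'&u\\
\hline
B_3&v_{-1}+v_0+v_1&v_2&v_0,\ v_{\pm1},\ v_{\pm3}&v_1+v_{-3}&v_3-2v_0\\
B_4&v_0-v_{-1}-v_1&v_4&v_{-3},\ldots,v_3&v_0-v_1+v_2&v_{-3}\\
D_4&v_{-1}+v_1&v_3&v_1,\ v_5,\ v_0,\ \delta&v_0+v_5+\delta&v_1\\
\hline
\end{array}
\]
The determinant of $L$ is $2$, $2$ and $1$ respectively, and $L$ contains two orthogonal hyperbolic planes. By the second fact recalled in Section~\ref{prelim}, its signature is $(3,4)$, $(5,4)$ and $(4,4)$ respectively. So $L$ is the lattice of the required type, up to the sign of the form, which does not affect $\Omega(L)$. By Lemmas~\ref{refl} and~\ref{two}, applied to $e$ and $r_{\delta_0}e$, the group $\Omega(L)$ is contained in $W$. Its elements have determinant $1$, so they are products of an even number of the $r_{v_j}$.

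Define involutions by $bv_j=v_{-j}$ and $cv_j=v_{1-j}$. Their $(-1)$-eigenspaces have bases $v_j-v_{-j}$ and $v_j-v_{1-j}$, $1\leq j\leq l$. The Gram matrices of these bases are twice
\[ (g_{i-j}-g_{i+j})_{1\leq i,j\leq l}\quad\text{and}\quad(g_{i-j}-g_{i+j-1})_{1\leq i,j\leq l}. \]
In each of the three cases, both matrices have determinant $1$. Hence $\theta(b)=\theta(c)=1$. Moreover $\theta(r_{v_j})=1$, and $\theta(-1)=1$ since $\det L>0$.

In types $B_3$ and $B_4$ we take the involutions $-r_{v_0}$, $\det(b)b$ and $\det(c)c$, the first two of which commute. In type $D_4$ we take $r_{v_0}r_{v_1}$, $c$ and $b$, the first two of which commute as $g_1=0$. All of them belong to $\Omega(L)$. Since $cb$ maps $v_j$ to $v_{j+1}$, the group they generate contains every $r_{v_j}r_{v_{j+1}}$. It therefore contains all the products of an even number of the $r_{v_j}$, and it is $\Omega(L)$.
\end{proof}

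\section{Symplectic groups}\label{ssymp}

In this section $l\geq3$. We use two published results.
\begin{itemize}
\item For $N\geq1$, the elements $x_\gamma(N)$ generate a subgroup of finite index in $\Sp(2l,\ZZ)$~\cite{Tits}, and every subgroup of finite index contains a principal congruence subgroup~\cite{BMS}.
\item For a prime $p$, no proper subgroup of $\Sp(2l,\ZZ/p^k\ZZ)$ maps onto $\Sp(2l,p)$~\cite{LSTX}.
\end{itemize}
By the second result, $\PSp(2l,p)$ is the only simple quotient of $\Sp(2l,\ZZ/p^k\ZZ)$. Goursat's lemma then gives the following criterion.

\begin{lemma}\label{csp}
A subgroup of $\Sp(2l,\ZZ)$ that contains $x_\gamma(N)$ for some $N\geq1$ and all $\gamma$, and that maps onto $\Sp(2l,p)$ for every prime $p$, is the whole group.
\end{lemma}

Let $\eta=1-2x+4x^2-x^3$ if $l=3$, and
\[ \eta=\sum_{k=0}^{l-2}(-2x)^k-(-2)^{l-2}x^{l-1}-x^l\quad\text{if }l\geq4. \]
Put $\eta^*=x^l\eta(1/x)$ and $f=-(\eta\eta^*+x^l)$. The polynomial $f$ is monic and palindromic of degree $2l$. The ring $V=\ZZ[x]/(f)$ has an automorphism $w\mapsto\bar w$ inverting $x$, and $\eta\bar\eta=-1$.

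Let $\ell$ be the linear form on $V$ with $\ell(x^j)=0$ for $|j|<l$ and $\ell(x^l)=1$. Then $\ell(x^{-l})=-1$, so $\ell(\bar w)=-\ell(w)$ and the form $\omega(w,w')=\ell(\bar ww')$ is alternating. It is unimodular, because the isotropic sublattices with bases $1,\ldots,x^{l-1}$ and $x^l,\ldots,x^{2l-1}$ are paired by a unitriangular matrix. Thus $\Sp(V)\cong\Sp(2l,\ZZ)$.

Put $u_j=x^j$ and $v_j=-x^{j+1}\eta$. Then
\[ \omega(u_i,u_j)=-\omega(v_i,v_j)=\ell(x^{j-i}),\qquad\omega(u_i,v_j)=\lambda_{j-i}, \]
where $\lambda_j=\ell(v_j)$. From $\sum_{j\geq0}\ell(x^j)z^j=z^l/f(z)$ we obtain
\begin{equation}\label{series}
\sum_{j\geq0}\lambda_{j-1}z^j=-\frac{\eta^*(z)}{f(z)}\equiv\frac1{\eta(z)-z^l}\pmod{z^{l+1}}.
\end{equation}
Modulo $z^{l+1}$, this series is $1+2z-6z^3$ if $l=3$, and $1+2z-(-2)^{l-2}z^{l-1}+2z^l$ if $l\geq4$. Also, for $-l\leq j\leq-2$, the element $v_j$ involves only powers $x^i$ with $|i|<l$. Hence
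\[ \lambda_{-l}=\cdots=\lambda_{-2}=0,\quad\lambda_{-1}=1,\quad\lambda_0=2,\quad\lambda_1=0,\quad\lambda_{l-1}=\mu, \]
with $\mu=-6$ if $l=3$ and $\mu=2$ otherwise.

For vectors $u,v$ with $\omega(u,v)=0$, define symplectic maps
\[ T_u(w)=w+\omega(w,u)u,\qquad S(u,v)(w)=w+\omega(w,u)v+\omega(w,v)u. \]
They satisfy
\begin{equation}\label{heis}
S(u,v)S(u,v')=S(u,v+v')\,T_u^{\omega(v',v)}.
\end{equation}
The elements $S(u_0,v)T_{u_0}^k$ form the unipotent radical $U$ of the stabiliser of $u_0$. Finally, let
\[ t_j(w)=w+\omega(w,u_j)v_j-\omega(w,v_j)u_j. \]
Since $\omega(u_j,v_j)=2$, this is the symplectic involution that is $-1$ on $\langle u_j,v_j\rangle$ and $1$ on $\langle u_j,v_j\rangle^\perp$. We think of these two subspaces as its centre and its axis. As in the plane, an incidence between a centre and an axis produces a unipotent element.

\begin{lemma}\label{incid}
If $0<|i-j|<l$ and $\lambda_{j-i}=0$, then $(t_it_j)^2=S(u_i,v_j)^{-\lambda_{i-j}}$.
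\end{lemma}
\begin{proof}
Put $\kappa=\lambda_{i-j}$. The involution $t_i$ fixes $v_j$ and maps $u_j$ to $u_j-\kappa u_i$. Therefore
\[ t_it_jt_i(w)=t_j(w)-\kappa\,\omega(w,u_i)v_j+\kappa\,\omega(w,v_j)u_i. \]
Replace $w$ by $t_j(w)$, and note that $t_j$ fixes $u_i$ and negates $v_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symp}]
Let $J(w)=v_0\bar w$. As $v_0\bar v_0=-1$, the map $J$ is symplectic and $J^2=(xJ)^2=-1$. It maps $u_0$ to $v_0$ and $v_0$ to $-u_0$, so it commutes with $t_0$. Hence $t_0$, $J$ and $xJ$ give three involutions of $\PSp(V)$, the first two of which commute. We show that $\Gamma=\langle t_0,J,xJ\rangle$ is $\Sp(V)$.

The group $\Gamma$ contains $x$ and all the $t_j$. By Lemma~\ref{incid}, it contains $S(u_0,v_1)$ and $S(u_0,\mu v_{1-l})$. Since $\omega(v_1,v_{1-l})=1$, relation~\eqref{heis} shows that it contains $T_{u_0}^{2\mu}$.

We claim that $\Gamma\cap U$ has finite index in $U$, and that for every prime $p$ the image of $\Gamma$ modulo $p$ contains the image of $U$. This will prove the theorem. Indeed, $x^l$ maps $u_0$ to $u_l$, and $\omega(u_0,u_l)=1$. So Lemmas~\ref{opp} and~\ref{csp} apply to a symplectic basis containing $u_0$ and $u_l$.

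We work either over $\ZZ$ or over $\FF_p$, replacing $\Gamma$ by its image in the second case. Let $M$ be the set of $v\in u_0^\perp$ such that $S(u_0,v)T_{u_0}^k\in\Gamma$ for some $k$. It is a subgroup containing $u_0$ and $v_1$, and it is stable under the stabiliser of $u_0$ in $\Gamma$.

Suppose first that we work over $\ZZ$ or in odd characteristic, and that $\Gamma$ contains a power $T_{u_0}^N\neq1$. Conjugating by $x$ and $J$, we get $T_w^N\in\Gamma$ whenever $w$ is one of the $u_j$ or $v_j$. If such a $w$ is orthogonal to $u_0$ and $v\in M$, then $N\omega(v,w)w\in M$. All the terms of the sequence
\[ v_1,\ u_1,\ u_{1-l},\ v_{1-l},\ u_{2-l},\ v_{2-l},\ \ldots,\ v_{-2},\ u_{-1} \]
are orthogonal to $u_0$, and consecutive terms have product $\pm1$ or $\pm2$. Moreover $\omega(u_j,u_{j+l})=1$. So $M$ contains a non-zero multiple of each $u_j$ with $|j|<l$, and these vectors form a basis of $u_0^\perp$. This proves the claim over $\ZZ$ and for the primes not dividing $2\mu$.

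For $p=3$ and $l=3$, it is enough to find a non-trivial power of $T_{u_0}$ in $\Gamma$. Here $f=1-6x+14x^2-23x^3+14x^4-6x^5+x^6$. So $\ell(x^4)=6$, and~\eqref{series} gives $\lambda_3=-4$ and $\lambda_4=38$. Modulo $3$, both $t_2$ and $t_{-2}$ fix $u_0$. Hence $M$ contains
\[ v_1-t_2v_1=v_2\quad\text{and}\quad v_1-t_{-2}v_1=u_{-2}+\lambda_3v_{-2}. \]
The product of the second vector with the first is $\lambda_4-6\lambda_3=62$, which is not divisible by $3$. By~\eqref{heis}, a commutator gives the required element.

It remains to consider $p=2$. Then $\eta=1+x^l$ and $f=1+x^l+x^{2l}$. So $V/2V$ is the orthogonal sum of the $l$ planes $P_j=\{0,u_j,u_{j+l},u_{j+2l}\}$, $0\leq j<l$. We have $t_j=S(u_j,\psi u_j)$, where $\psi=x^{1-l}$ maps $P_j$ onto $P_{j+1}$. Thus $\Gamma$ contains $S(w,\psi w)=S(\psi w,w)$ for every non-zero $w\in P_j$.

Let $v$ and $w$ be distinct non-zero vectors of some $P_i$, and let $w'\in P_k$, with $0$, $i$ and $k$ distinct. If $S(u_0,v)$ and $S(w,w')$ belong to $\Gamma$, then so does their commutator, which is $S(u_0,w')$. Starting from $v=\psi u_0\in P_1$, we obtain $S(u_0,w')$ for two non-zero vectors $w'\in P_2$. Going back from these, we obtain it for all three non-zero vectors of $P_1$. Going forward again, we obtain it for all non-zero vectors of $P_2,\ldots,P_{l-1}$. By~\eqref{heis}, the product of the three elements coming from $P_1$ is $T_{u_0}$. Hence $\Gamma$ contains the image of $U$, and the claim is proved.
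\end{proof}

\section{The group of type $F_4$}\label{sf4}

We write the roots of $F_4$ in terms of a subsystem $A_1\times C_3$. They are
\[ \pm\alpha,\qquad\pm2\ve_i,\qquad\pm\ve_i\pm\ve_k,\qquad\pm\tfrac12\alpha\pm\ve_i,\qquad\pm\tfrac12\alpha\pm\ve_1\pm\ve_2\pm\ve_3, \]
with $1\leq i<k\leq3$ in the third family. The subsystem gives two commuting subgroups $\SL(2,\ZZ)$ and $\Sp(6,\ZZ)$ of $G(F_4)$, which share the central involution $h_\alpha$. We write the second one in a symplectic basis $e_1,e_2,e_3,f_1,f_2,f_3$, where $e_i$ has weight $\ve_i$.

Put $\beta_\pm=\frac12\alpha\pm(\ve_1+\ve_2+\ve_3)$. The long roots $\pm\alpha$, $\pm\beta_+$, $\pm\beta_-$ give a subgroup $\SL(3,\ZZ)$, which commutes with $\SL(\langle e_1,e_2,e_3\rangle)$. The roots $\beta_-$, $2\ve_3$, $\ve_2-\ve_3$, $\ve_1-\ve_2$ form a base of $F_4$. The diagonal subgroup $H$ of $G(F_4)$ is the group of all homomorphisms from the root lattice to $\{\pm1\}$, and it is generated by the $h_\gamma$ with $\gamma$ long.

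\begin{proof}[Proof of Theorem~\ref{f4}]
Let $h\in H$ take the value $-1$ on $2\ve_3$ and $1$ on the other simple roots. It inverts the root groups of $\alpha$, $2\ve_i$ and $\ve_i+\ve_k$, and it centralises those of $\pm\beta_-$ and $\ve_i-\ve_k$. In $\Sp(6,\ZZ)$, put
\[ J=\pm\begin{pmatrix}0&I\\-I&0\end{pmatrix},\quad u=\begin{pmatrix}I&j\oplus0\\0&I\end{pmatrix},\quad\text{where }j=\begin{pmatrix}0&1\\1&1\end{pmatrix}. \]
The element $w=n_\alpha J$ is a monomial involution that acts as $-1$ on the roots. It centralises $H$, and it centralises or inverts $n_{\beta_-}$. Changing the sign of $J$ multiplies $w$ by $h_\alpha$, which inverts $n_{\beta_-}$. We choose the sign so that $w$ centralises $n_{\beta_-}$.

Let $b_1=n_{\beta_-}h_\alpha\in\SL(3,\ZZ)$, and let $b_2\in\SL(\langle e_1,e_2,e_3\rangle)$ negate $e_1$ and exchange $e_2$ with $e_3$. These two involutions commute with each other, with $w$ and with $h$. Therefore
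\[ a=wh,\qquad b=b_1b_2,\qquad c=h\,x_\alpha(1)\,u \]
are involutions, and $ab=ba$. Let $\Gamma=\langle a,b,c\rangle$.

We have $ac=n_\alpha x_\alpha(1)\cdot Ju$, and the first factor is the small element $s'$ of the group $\SL(2,\ZZ)$ of $\alpha$. Up to sign, $Ju$ has characteristic polynomial $x^4+x^3+x^2+x+1$ on $\langle e_1,e_2,f_1,f_2\rangle$, and its square is $-1$ on $\langle e_3,f_3\rangle$. Hence
\[ (ac)^{20}=s'^{-1}\quad\text{and}\quad(ac)^{30}=h_{2\ve_3}. \]
The element $b$ exchanges $\alpha$ and $\beta_+$, and $h_{2\ve_3}$ inverts the root groups of $\pm\beta_+$. So $\Gamma$ contains all the small elements of the groups $\SL(2,\ZZ)$ of $\beta_+$ and $\alpha$. By Lemma~\ref{sl3}, it contains $\SL(3,\ZZ)$. Consequently $b_2$ and $u^{-1}h=x_\alpha(1)c$ belong to $\Gamma$, and so does
\[ y=u^{-1}x_{\beta_-}(1)\,u. \]

As $j$ is invertible over $\ZZ$, we can write $u^{-1}=gmg$, where $g$ and $m$ fix $e_3$ and $f_3$ and act on $\langle e_1,e_2,f_1,f_2\rangle$ as
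\[ g=\begin{pmatrix}I&0\\-j^{-1}&I\end{pmatrix},\qquad m=\begin{pmatrix}0&-j\\j^{-1}&0\end{pmatrix}. \]
The element $g$ centralises the root groups of $\beta_-$, $-\beta_+$ and $-2\ve_3$. The group $\GL(\langle e_1,e_2\rangle)$ normalises the root group of $\beta_-$. Modulo this group, $m$ is a monomial element that negates $\ve_1$ and $\ve_2$. Thus $y=g\,x_\delta(\pm1)g^{-1}$ with $\delta=\frac12\alpha+\ve_1+\ve_2-\ve_3$. Since $\delta-\beta_+=-2\ve_3$, we obtain
\[ [y,x_{-\beta_+}(1)]=x_{-2\ve_3}(\pm1)\in\Gamma. \]

Conjugating by $a$ and $b_2$, we get the root elements for $\pm2\ve_3$ and $\pm2\ve_2$. The roots $-\alpha$, $\beta_-$, $2\ve_2$, $2\ve_3$ form a base of the system $D_4$ of long roots. So $\Gamma$ contains all the long root elements, and hence $H$. It follows that $\Gamma$ contains $u=x_{\ve_1+\ve_2}(\pm1)x_{2\ve_2}(\pm1)$, and therefore $x_{\ve_1+\ve_2}(1)$. Conjugating by the $n_{2\ve_i}$ and by $b_2$ gives the root elements for $\pm(\ve_1-\ve_2)$ and $\pm(\ve_1-\ve_3)$. Their commutators give those for $\pm(\ve_2-\ve_3)$. We now have all the simple roots and their negatives, so $\Gamma=G(F_4)$.
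\end{proof}

\section{Conclusion and open problems}\label{conclusion}

We can now assemble the answer to Nuzhin's problem.

\begin{proof}[Proof of Theorem~\ref{all}]
The group $G(A_l)$ is $(2\times2,2)$-generated if and only if $l\geq4$, by~\cite{N08}. The groups of types $G_2$, $E_6$, $E_7$ and $E_8$ are $(2\times2,2)$-generated by~\cite{T15,T17}. The group $G(B_2)=\PSp(4,\ZZ)$ maps onto $\PSp(4,3)\cong\PSU(4,2)$, which is not dihedral and not $(2\times2,2)$-generated~\cite{N90}. Theorems~\ref{orth}, \ref{symp} and~\ref{f4} cover all the other types.
\end{proof}

Our results concern the adjoint groups. In Section~\ref{ssymp}, two of the generators have order $4$ in $\Sp(2l,\ZZ)$, and we have not examined how our orthogonal involutions lift to the spin groups. It would be interesting to have the analogue of Theorem~\ref{all} for the simply connected groups.

The question can also be asked over other rings, such as $\ZZ[i]$ or $\ZZ[t]$. Our proofs do not carry over directly, as they use the fact that $1$ generates the additive group of $\ZZ$.

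Finally, it is shown in~\cite{LV} that $\PSL(3,q)$, which is never $(2\times2,2)$-generated, is the automorphism group of a chiral polytope of rank four when $q\geq5$. We do not know whether $\PSL(3,\ZZ)$, $\PSL(4,\ZZ)$ and $\PSp(4,\ZZ)$ are automorphism groups of chiral polytopes.

\end{document}
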